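\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraic restrictions to curves]
{Algebraic restrictions to analytic curves:\\ a short proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W. Domitrz's theorem that the algebraic
restrictions of closed $2$-forms to the germ of a real or complex
analytic curve form a vector space of finite dimension. We use only
the parameterization of the branches, Bezout's identity for
polynomials in one variable and Taylor's formula. We deduce the
corresponding result on liftable vector fields, without assuming
quasi-homogeneity.
\end{abstract}

\maketitle

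\section{Introduction}

We consider the finiteness theorem behind the symplectic
classification of singular curves in $\mathbb K^{2n}$, where
$\mathbb K$ is $\mathbb R$ or $\mathbb C$.

In \cite{Ar} V. I. Arnold found that diffeomorphic curve-germs can
differ by discrete symplectic invariants. In \cite{DJZ} W. Domitrz,
S. Janeczko and M. Zhitomirskii traced such invariants to the {\bf
algebraic restriction} of the symplectic form to the curve. This is
the class of the form modulo forms vanishing on the curve and their
differentials. They showed that it determines the symplectic type of
a quasi-homogeneous curve, and they conjectured that the space of
such classes has finite dimension. Domitrz proved the conjecture in
\cite{D}, and later classifications, such as \cite{DT} and
\cite{LDW}, quote his result.

A {\bf $\mathbb K$-analytic curve} is a subset of $\mathbb K^m$ that
local diffeomorphisms take to a $\mathbb K$-analytic variety of
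dimension one. It may be singular and reducible.

\begin{thmm}[\cite{D}, Theorem 2]\label{main}
For every germ $C$ of a $\mathbb K$-analytic curve, the algebraic
restrictions to $C$ of germs of $2$-forms make up a vector space of
finite dimension. In particular, so do those of closed $2$-forms.
\end{thmm}

The proof in \cite{D} goes through plane curves. Coordinates are
chosen so that the projections of $C$ to the coordinate planes are
analytic curves in general position. Finiteness of their Tjurina
numbers shows that a power of $x_j$ annihilates the algebraic
restriction of $dx_j\wedge dx_k$. A separate construction, based on a
determinant from \cite{W}, transfers this to the other coordinates.

There is also a standard route through sheaf theory. Over $\mathbb C$
the space in question is a stalk of the sheaf of K\"ahler $2$-forms
on $C$. This sheaf is coherent and is supported on the singular
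locus, which is discrete, so R\"uckert's Nullstellensatz gives the
result (see \cite{GR} for these theorems). Smooth real forms then
need a further reduction.

We work with $1$-forms instead. For {\em any} two coordinates $x,y$,
Bezout's identity shows that some $x^n\,dy$ has the same algebraic
restriction as a multiple of $dx$. The wedge product of two such
relations shows that $x^{2n}$ annihilates the algebraic restrictions
of all $2$-forms, and Taylor's formula ends the proof. No general
position, Tjurina numbers, coherence or Nullstellensatz are invoked,
and one argument covers the holomorphic, real analytic and smooth
categories. The only quoted result is that a curve consists of
finitely many parameterized branches, which is used in \cite{D} too.

The ingredients are classical. Lemma \ref{key} is the textbook proof
that a separable algebraic extension has no relative differentials
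(see \cite{Ku}), with the denominators recorded. Sorting exponents
modulo the order of a coordinate, multiplying equations of branches
and the final use of Taylor's formula all occur in
\cite[Section 5]{D}, where the first is taken from \cite{W}. Our
contribution is to apply the relation between $1$-forms to each
coordinate in turn, so that it replaces both stages of the proof in
\cite{D}.

The second finiteness theorem of \cite{D} was proved there for
quasi-homogeneous curves by means of their grading. It follows
directly from the first one.

\begin{thmm}[cf. \cite{D}, Theorem 3]\label{lift}
Let $f$ be a parameterized curve-germ which is $\mathbb K$-analytic
in some coordinates. Among the germs of vector fields liftable over
$f$, those acting trivially on algebraic restrictions of closed
$2$-forms make up a subspace of finite codimension.
\end{thmm}

Section \ref{prelim} contains the definitions. We prove Theorem
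\ref{main} in Section \ref{proof} and Theorem \ref{lift} in Section
\ref{fields}.

\section{Algebraic restrictions and branches}\label{prelim}

In this section we fix the notation and recall two basic facts. All
objects are germs at $0$. For $\mathbb K=\mathbb C$, functions,
forms, vector fields and diffeomorphisms are holomorphic. For
$\mathbb K=\mathbb R$ they are either all smooth or all analytic. A
form {\bf vanishes} on a subset $N$ of $\mathbb K^m$ if all its
coefficients do.

\begin{defn}[\cite{DJZ}]
A $k$-form has {\bf zero algebraic restriction} to $N$ if it equals
$\alpha+d\beta$, where the $k$-form $\alpha$ and the $(k-1)$-form
$\beta$ vanish on $N$. The class of a $k$-form $\omega$ modulo such
forms is its {\bf algebraic restriction} $[\omega]_N$.
\end{defn}

This definition is invariant under diffeomorphisms. So we may assume
from now on that the curve $C$ is analytic in the coordinates
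$(x_1,\dots,x_m)$.

\begin{prop}[\cite{DJZ}]\label{wedge}
If $[\omega]_N=0$ then $[\omega\wedge\sigma]_N=0$ for every form
$\sigma$. Hence algebraic restrictions can be multiplied by functions
and wedged with one another.
\end{prop}

\begin{proof}
We have $(\alpha+d\beta)\wedge\sigma=
(\alpha\wedge\sigma\pm\beta\wedge d\sigma)+d(\beta\wedge\sigma)$.
\end{proof}

A complex analytic curve-germ is a finite union of images of
holomorphic map-germs $(\mathbb C,0)\to(\mathbb C^m,0)$
(\cite[\S 6.1]{Ch}). A real analytic curve-germ lies in its
complexification, which is a complex analytic curve-germ
(\cite[Chapter V]{N}; see also \cite[Section 2]{AS}). We use these
standard facts in the following form.

\begin{prop}\label{branches}
There are finitely many holomorphic map-germs
$f:(\mathbb C,0)\to(\mathbb C^m,0)$, called the {\bf branches} of
$C$, such that a $\mathbb K$-analytic function-germ $h$ vanishes on
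$C$ whenever $h\circ f=0$ for every branch $f$.
\end{prop}

Nothing else about $C$ is used below. If $C$ is the image of a
$\mathbb K$-analytic parameterized curve, the proposition is obvious,
with the parameterization as the only branch.

\section{The proof of Theorem \ref{main}}\label{proof}

The proof rests on one lemma. We write $\mathbb K\{x\}$ for the ring
of convergent power series in one variable $x$.

\begin{lem}\label{key}
Let $x=x_i$ and $y=x_j$ be any two coordinates. There are an integer
$n\ge1$ and a function-germ $g$ such that
$[x^n\,dy]_C=[g\,dx]_C$.
\end{lem}

\begin{proof}
The case $i=j$ is trivial, so let $i\ne j$. Let $F$ be the field
$\mathbb K\{x\}[x^{-1}]$.

Consider a branch $f$ with $x\circ f\not\equiv0$, and choose its
parameter $t$ so that $x\circ f=t^p$. The substitution $x=t^p$ makes
$\mathbb C\{t\}[t^{-1}]$ a finite extension of $F$. Indeed, sorting
the terms of a series by their exponents modulo $p$ shows that it is
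spanned over $F$ by $t^r$ and $\sqrt{-1}\,t^r$ for $0\le r<p$. So
$y\circ f$ has a minimal polynomial in $F[y]$.

Take the product of the {\em distinct} minimal polynomials obtained
in this way (it is $1$ if there are none). Multiply it by a power of
$x$ so large that the result $P$ lies in $x\,\mathbb K\{x\}[y]$. Then
$P\circ f=0$ for every branch $f$: by construction if
$x\circ f\not\equiv0$, and because $x$ divides $P$ otherwise. Thus
$P$ vanishes on $C$.

In $F[y]$ the polynomial $P$ has no repeated factor, and $F$ has
characteristic zero. Hence $P$ is coprime to
$P_y=\partial P/\partial y$. Clearing denominators in Bezout's
identity we get
$$
aP+bP_y=x^n,\qquad a,b\in\mathbb K\{x\}[y],\quad n\ge 1.
$$
Therefore
$$
x^n\,dy+bP_x\,dx=P\,(a\,dy-db)+d(bP).
$$
The right-hand side has zero algebraic restriction to $C$, so we can
take $g=-bP_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
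The exponent in Lemma \ref{key} can be increased by multiplying by
$x$. So there is one $n$ such that
$[x_i^n\,dx_j]_C=[g_{ij}\,dx_i]_C$ for all $i,j$ and suitable
function-germs $g_{ij}$. By Proposition \ref{wedge}, for all $i,j,k$,
\begin{equation}\label{zero}
[x_i^{2n}\,dx_j\wedge dx_k]_C
=[x_i^n\,dx_j]_C\wedge[x_i^n\,dx_k]_C
=[g_{ij}g_{ik}\,dx_i\wedge dx_i]_C=0.
\end{equation}
By Taylor's formula, a smooth or analytic function-germ is a
polynomial of degree less than $2mn$ plus a combination of monomials
of degree $2mn$ with function-germs as coefficients. Each of these
monomials is divisible by some $x_i^{2n}$. By (\ref{zero}) and
Proposition \ref{wedge}, every $2$-form thus has the same algebraic
restriction to $C$ as a $2$-form whose coefficients are polynomials
of degree less than $2mn$. The space of such forms has finite
dimension.
\end{proof}

\section{Liftable vector fields}\label{fields}

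In this section $f:(\mathbb K,0)\to(\mathbb K^m,0)$ is a curve-germ
as in Theorem \ref{lift} and $C$ is its image. Quasi-homogeneous
curves are included, since they are monomial in suitable coordinates.
Let $V$ be the space of algebraic restrictions of closed $2$-forms to
$C$. It has finite dimension by Section \ref{proof}.

\begin{defn}
A vector field $X$ is {\bf liftable} over $f$ if
$X\circ f=u\,df/dt$ for some function-germ $u$ on $(\mathbb K,0)$. It
{\bf acts trivially} if $[\mathcal L_X\omega]_C=0$ for every closed
$2$-form $\omega$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{lift}]
As in \cite[Section 6]{D}, a liftable field $X$ acts on $V$. Indeed,
$h\circ f=0$ implies $(Xh)\circ f=u\,(h\circ f)'=0$, so by the
Leibniz rule $\mathcal L_X$ preserves the forms vanishing on $C$. It
commutes with $d$, so it also preserves closed forms and forms with
zero algebraic restriction. The fields acting trivially are the
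kernel of the linear map $X\mapsto\mathcal L_X\in\mathrm{End}(V)$.
Their codimension is therefore at most $(\dim V)^2$.
\end{proof}

\end{document}
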